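# Logarithmically spiraling helicoids without gluing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breiner and Kleene used a gluing construction to obtain self-similar embedded minimal disks whose axes are logarithmic spirals. We give a short proof of their theorem. The surface is given by one integral, and it is exactly the image of the standard helicoid under a tube map with a slightly curved cross-section. Embeddedness then reduces to a chord estimate for the spiral. The normal graph is obtained by solving two equations in two unknowns.

## 1. Statement and background

Let $e_1,e_2,e_3$ be the standard basis of $\mathbb R^3$, and identify $\mathbb R^2$ with $e_3^\perp$. Fix an antisymmetric matrix $\mathsf T\ne0$ and numbers $\xi\in\mathbb R$ and $\delta>0$. Write $\mathsf Tv=\omega\times v$ and put
$$\kappa_0=|\omega\times e_3|,\qquad \tau_0=-\omega\cdot e_3,\qquad \rho_0=\sqrt{\kappa_0^2+\tau_0^2}=\|\mathsf T\|,\qquad m=\sqrt{\frac{\tau_0^2+\xi^2}{\rho_0^2+\xi^2}} .$$
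The first three are the constants of [BK], and $\|\cdot\|$ is the operator norm. We abbreviate
$$a=\delta\xi,\qquad A=\delta\mathsf T,\qquad B=aI+A,\qquad c=\|A\|=\delta\rho_0,\qquad \beta=\|B\|=\sqrt{a^2+c^2}.$$

The frame $\mathbf e_j(z)=e^{zA}e_j$ and the *logarithmic spiral*
$$\gamma(z)=\int_0^z e^{tB}e_3\,dt$$
solve the equations $\gamma'=e^{\delta\xi z}\mathbf e_3$ and $\mathbf e_j'=\delta\mathsf T\mathbf e_j$ of [BK]. The maps
$$g_z(q)=\gamma(z)+e^{zB}q$$
form a one-parameter group of similarities, and $g_z$ has ratio $e^{az}$.

Let $r(\theta)=(\sin\theta,\cos\theta,0)$. The tube map, the helicoid and the bent helicoid of [BK] are
$$M(p,z)=g_z(p)\quad(p\in\mathbb R^2),\qquad F(s,\theta)=\sinh s\;r(\theta)+\theta e_3,\qquad G=M\circ F .$$
Let $\nu=G_\theta\times G_s/|G_\theta\times G_s|$.

**Theorem 1.** *There is an absolute constant $\varepsilon>0$ with the following property. Suppose $\ell>16$ and $\beta\ell\le\varepsilon$, and let $\Lambda=\{(s,\theta):\cosh s\le\ell\}$. Then $G$ is an immersion on $\Lambda$, and there is a smooth function $u:\Lambda\to\mathbb R$, $2\pi$-periodic in $\theta$, such that the normal graph*
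$$G_u=G+e^{\delta\xi\theta}u\,\nu$$
*satisfies the following.*

1. *$G_u$ is a minimal immersion, $G_u(0,\theta)=\gamma(\theta)$, and $G_u(s,\theta+2\pi)=g_{2\pi}(G_u(s,\theta))$.*
2. *$|\nabla^ju|\le C_j\,\beta\log\ell\,\cosh s$ for all $j\ge0$, where $C_j$ depends only on $j$.*
3. *If $\delta\rho_0\ell\le 2m$, then $G_u$ is an embedding.*

**This contains the main theorem of Breiner and Kleene** [BK, Theorem 1.2]. They assume $\delta|\xi|<\delta_0$, $\ell>16$ and $\delta(1+|\mathsf T|+|\xi|)\ell\le\epsilon_1$. They obtain a minimal normal graph of the above form, with $u$ periodic, over $\{\cosh s\le\ell/4\}$. Their graph is embedded if
$$\ell\le\frac m{\delta\xi}\cdot\frac{e^{\pi\xi/\rho_0}-1}{e^{\pi\xi/\rho_0}+1}=\frac m{\delta\xi}\tanh\frac{\pi\xi}{2\rho_0}.\tag{1}$$
Since $\beta\le\delta(|\mathsf T|+|\xi|)$, we may take $\epsilon_1=\varepsilon$ and any $\delta_0$. The right side of (1), read as a limit when $\xi=0$, is at most $\pi m/(2\delta\rho_0)$. So (1) implies the hypothesis of part 3.

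We also recover their Theorem 1.1. A hat denotes an object defined with $\delta=1$. We have $m=0$ exactly when $\hat\gamma$ is a circle, a case that (1) also excludes.

**Corollary 2.** *Fix $\mathsf T$ and $\xi$ with $m>0$. There is an open set $\hat T\supset\hat\gamma$ and, for all small $\delta$, an embedded minimal disk $S_\delta$ with boundary outside $\hat T$ that is invariant under the similarity $\hat g_{\pi\delta}$. As $\delta\to0$, the disks $S_\delta$ converge in $\hat T$, smoothly away from $\hat\gamma$, to the foliation of $\hat T$ by flat disks orthogonal to $\hat\gamma$.*

### Previous work

The only earlier proof of the Breiner–Kleene theorem that I know is the original one. It starts from their solution for a straight axis [BK0]. It then inverts the Jacobi operator of the helicoid in weighted Hölder spaces, modulo a substitute kernel, and applies Schauder's fixed point theorem. Kleene [K] treats a straight axis with a general scale function, also by PDE methods.

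The idea of bending a helicoid by applying Björling's formula to a rapidly spinning normal is taken from Meeks and Weber [MW]. They prove embeddedness for constant pitch, along a circle and along compact analytic arcs. For the circle they use the Ekholm–White–Wienholtz theorem and intersect the surface with the orbits of the rotation group. That use of orbits is a precursor of Lemma 3 below. For other arcs they compare with osculating circles.

López and Weber [LW, §2] describe a large class of explicitly integrable Björling data, which includes the data used here. They study the explicitness and regularity of the resulting surfaces.

### What is new

The Björling integral itself is therefore not new. The contribution is the exact factorization (5), and the short deduction of the full theorem from it.

The factorization matters because our surface can lie at distance of order $\varepsilon\log\ell$ from the corresponding sheet of $G$, in units where adjacent sheets are about $\pi$ apart. Closeness to $G$ thus does not give embeddedness. With (5), no comparison of sheets is needed.

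The proof uses no result of [BK], [BK0], [MW] or [LW], and no elliptic theory. Besides calculus in finite dimensions, it needs one classical fact, the Weierstrass representation:

> If $\Phi:\mathbb C\to\mathbb C^3\setminus\{0\}$ is holomorphic and $\Phi_1^2+\Phi_2^2+\Phi_3^2=0$, then $\operatorname{Re}\int\Phi\,dw$ is a conformal harmonic immersion, hence minimal.

Sections 2–4 prove Theorem 1, and Section 5 proves Corollary 2. The appendix, which is not needed for either, recovers the weighted bounds in the technical restatement [BK, Theorem 7.2].

**Conventions.** Put
$$L=\operatorname{arccosh}\ell>3,\qquad \eta=\beta L\le\varepsilon,\qquad \Lambda'=\{|s|\le L+\tfrac14\}\supset\Lambda .$$
Constants in $O(\cdot)$ are absolute, except that in a bound for a derivative they may depend on its order. We decrease $\varepsilon$ finitely many times.

## 2. The surface

Define
$$X(s,\theta)=\operatorname{Re}\int_0^{\theta+is}e^{wB}\big(e_3-i\,r(w)\big)\,dw.\tag{2}$$
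The vector $e_3-ir(w)$ is nonzero, and the squares of its entries sum to $0$. Since $(e^{wB})^{t}e^{wB}=e^{2aw}I$, the integrand has the same two properties. Hence **$X$ is a minimal immersion of $\mathbb R^2$**.

Integrate from $0$ to $\theta$ and then from $\theta$ to $\theta+is$. Using $r(\theta+iy)=\cosh y\;r(\theta)+i\sinh y\;r'(\theta)$, we get
$$X(s,\theta)=g_\theta\big(\sinh s\;r(\theta)+Y(s,\theta)\big),\qquad G(s,\theta)=g_\theta\big(\sinh s\;r(\theta)\big),\tag{3}$$
where
$$Y(s,\theta)=\operatorname{Re}\int_0^s\big(e^{iyB}-I\big)\big(ie_3+r(\theta+iy)\big)\,dy.\tag{4}$$

The substitution $(y,\theta)\mapsto(-y,\theta+\pi)$ turns the integrand in (4) into minus its complex conjugate. Therefore $Y(-s,\theta+\pi)=Y(s,\theta)$. Also $Y(0,\theta)=0$. These two identities say that $Y$ depends only on the point $p=\sinh s\;r(\theta)$ of the plane. So $Y=h(p)$ for a continuous map $h:\mathbb R^2\to\mathbb R^3$, smooth away from $0$, with $h(0)=0$. Thus
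$$\boxed{\,X=\Psi\circ F,\qquad\text{where }\ \Psi(p,z)=g_z\big(p+h(p)\big).\,}\tag{5}$$
In words, $G=M\circ F$ becomes minimal when the flat cross-section of the tube is replaced by the curved one $p\mapsto p+h(p)$.

This cross-section is nearly flat. For $|y|\le L+\frac14$, the matrix $e^{iyB}-I$ and its $y$-derivatives are $O(\eta)$. The other factor in (4) and its derivatives are $O(\cosh y)$. Hence on $\Lambda'$
$$\nabla^jY=O(\eta\cosh s)\quad(j\ge0),\qquad Y_\theta=O(\eta\,|\sinh s|).\tag{6}$$
The vectors $p_s$ and $p_\theta$ are orthogonal, of lengths $\cosh s$ and $|\sinh s|$. So (6) gives $Dh=O(\eta)$ for $0<|p|\le\sinh(L+\frac14)$. By continuity,
$$h\text{ is }O(\eta)\text{-Lipschitz on the disk }\ |p|\le\sinh(L+\tfrac14).\tag{7}$$
The radius of this disk lies between $\ell$ and $e^{1/4}\ell<1.3\,\ell$.

## 3. The surface is a normal graph

For each $x=(s,\theta)\in\Lambda$ we seek $\zeta\in\mathbb R^2$, with $|\zeta|\le\frac14$, such that $X(x+\zeta)-G(x)$ is normal to $G$ at $x$. This is the equation $H=0$, where
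$$H=\frac{DG(x)^{t}\,\big(X(x+\zeta)-G(x)\big)}{e^{2a\theta}\cosh^2s}\in\mathbb R^2 .$$
By (3), replacing $\theta$ by $\theta+2\pi$ composes both $X$ and $G$ with $g_{2\pi}$. So $H$ is $2\pi$-periodic in $\theta$.

Regard $P=LB$ as a further variable. It ranges over the unit ball in the space of matrices of the form scalar plus antisymmetric, and $\|P\|=\eta$. Call a function *tame* if it and all its derivatives, including those in $P$, are bounded by constants depending only on the order of the derivative. In particular the bounds must not depend on $L$. By the mean value theorem:

$(*)$ *If a tame function vanishes at $P=0$, then it and all its $x$-derivatives are $O(\eta)$.*

For $|w|\le2L$, the matrix $e^{wB}=e^{(w/L)P}$ is a tame function of $(w,P)$. It follows from (3) and (4) that all derivatives of $X$ and $G$ in $(x,P)$, including those of order zero, are $O(\cosh s)$ on $\Lambda'\cap\{|\theta|\le4\}$. Hence $H(\zeta,x,P)$ is tame for $|\theta|\le\pi$, and by periodicity for all $\theta$.

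At $P=0$ we have $X=G=F$, and $DF^tDF=\cosh^2s\;I$. This has two consequences.

First, $DG/\cosh s=DF/\cosh s+O(\eta)$ for $|\theta|\le\pi$, by $(*)$. So for small $\eta$ the map $G$ is an immersion on $\Lambda$, and $\nu$ is tame for $|\theta|\le\pi$.

Second, $H(0,x,0)=0$ and $D_\zeta H(0,x,0)=I$. So there is an absolute constant $C\ge1$ with
$$|H(0,x,P)|\le C\eta,\qquad \|D_\zeta H-I\|\le C(|\zeta|+\eta).$$
If $\eta\le1/(16C^2)$, then $\zeta\mapsto\zeta-H$ is a $\frac12$-contraction of the disk $|\zeta|\le1/(4C)$ into its interior. Let $\zeta(x,P)$ be its fixed point. By uniqueness, $\zeta$ is $2\pi$-periodic in $\theta$, and it vanishes when $P=0$ or $s=0$. It is smooth by the implicit function theorem. It is tame by implicit differentiation, because $\|(D_\zeta H)^{-1}\|\le2$.

By $(*)$ we have $\|D_x\zeta\|\le\frac12$ when $\varepsilon$ is small. Since $\Lambda$ is convex, $\varphi(x)=x+\zeta(x,P)$ is a diffeomorphism of $\Lambda$ onto a subset of $\Lambda'$. Set
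$$u=e^{-a\theta}\,(X\circ\varphi-G)\cdot\nu .\tag{8}$$
This function is $2\pi$-periodic in $\theta$, and the equation $H=0$ says that
$$G_u=X\circ\varphi=\Psi\circ F\circ\varphi.\tag{9}$$
This proves part 1 of Theorem 1. The function $u/\cosh s$ is tame and vanishes at $P=0$, so $(*)$ proves part 2.

## 4. Embeddedness

The maps $F$ and $\varphi$ are embeddings, and $G_u$ is an immersion. By (7) and (9), part 3 therefore follows from the next lemma.

**Lemma 3.** *Let $\ell>0$ satisfy $\beta\ell\le\varepsilon$ and $c\ell\le2m$. Let $\Delta\subset\mathbb R^2$ be a closed disk about $0$ of radius at most $1.3\,\ell$. Let $h:\Delta\to\mathbb R^3$ be any $\frac1{20}$-Lipschitz map with $h(0)=0$. Then $\Psi(p,z)=g_z(p+h(p))$ is a homeomorphism of $\Delta\times\mathbb R$ onto its image.*

*Proof.* **A chord estimate.** The matrix $B$ acts on the line $\mathbb R\omega$ as multiplication by $a$, and on $\omega^\perp\cong\mathbb C$ as multiplication by $a+ic$. The components of $e_3$ in these subspaces have lengths $|\tau_0|/\rho_0$ and $\kappa_0/\rho_0$. Integrating $e^{tB}e_3$ gives
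$$e^{-az}|\gamma(z)|^2=\frac{\tau_0^2}{\rho_0^2}\cdot\frac{4\sinh^2(az/2)}{a^2}+\frac{\kappa_0^2}{\rho_0^2}\cdot\frac{4\sinh^2(az/2)+4\sin^2(cz/2)}{a^2+c^2},$$
read as a limit if $a=0$. Since $|\sinh t|\ge|t|$ and $1-m^2=\kappa_0^2/(\rho_0^2+\xi^2)$, we obtain
$$e^{-az}|\gamma(z)|^2\ \ge\ m^2z^2+(1-m^2)\Big(\frac{2\sin(cz/2)}c\Big)^2.\tag{10}$$

**Injectivity.** Let $K(q)=e_3+Bq$. Because $B\gamma(z)=e^{zB}e_3-e_3$, we have
$$\frac d{dz}g_z(q)=e^{zB}K(q)=K(g_z(q)).\tag{11}$$
Every point $q=p+h(p)$ with $p\in\Delta$ satisfies $|q|\le1.4\,\ell$, and so $K(q)=e_3+O(\varepsilon)$.

Suppose that $g_z(q)=q'$, where $q=p+h(p)$ and $q'=p'+h(p')$. By the group law, it suffices to show that $z=0$ and $p=p'$.

Taking lengths in (11) gives $e^{az}=|K(q')|/|K(q)|=1+O(\varepsilon)$. Since $\gamma(z)=q'-e^{zB}q$, it follows that
$$e^{-az/2}|\gamma(z)|\le1.4\,\ell\,(e^{-az/2}+e^{az/2})\le3\ell .$$
By (10), $m|z|\le3\ell$, and hence $|cz/2|\le3<\pi$. In this range the right side of (10) is at least $(z\sin(3)/3)^2$. Therefore $z=O(\ell)$, and $\beta z=O(\varepsilon)$. Now (11) gives
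$$q'-q=\int_0^ze^{tB}K(q)\,dt=ze_3+O(\varepsilon|z|).$$
For small $\varepsilon$ this implies
$$|ze_3-(p'-p)|\le\tfrac14|z|+\tfrac1{20}|p'-p|.$$
Since $p'-p\perp e_3$, the left side is at least $\max(|z|,|p'-p|)$. Hence $z=0$ and $p=p'$.

**Continuity of the inverse.** Suppose $\Psi(p_n,z_n)\to\Psi(p,z)$, and let $q_n=p_n+h(p_n)$. If $a\neq0$, then by (11) the numbers $e^{az_n}|K(q_n)|$ have a positive limit, so $z_n$ is bounded. If $a=0$, then (10) gives $|\Psi(p_n,z_n)|\ge m|z_n|-1.4\,\ell$, so $z_n$ is again bounded. Compactness and injectivity now give $(p_n,z_n)\to(p,z)$. ∎

This completes the proof of Theorem 1.

## 5. Proof of Corollary 2

Choose $R>0$ with $R\sqrt{\xi^2+\rho_0^2}\le\varepsilon$ and $R\rho_0\le2m$. Apply Lemma 3 with $\delta=1$, $\ell=R$ and $h=0$. It shows that $\hat M$ is injective on $\{|p|<1.3R\}\times\mathbb R$. Its Jacobian there is $e^{3\xi z}\,\hat K(p)\cdot e_3>0$, so it is a diffeomorphism onto an open set. Put
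$$\hat T=\hat M\big(\{|p|<R/2\}\times\mathbb R\big).$$
The map $\hat M$ takes horizontal disks to flat disks orthogonal to $\hat\gamma$.

For small $\delta$ take $\ell=R/\delta$ and $S_\delta=\delta X(\Lambda)$. This is an embedded minimal disk by (5), (7) and Lemma 3. Since $\delta g_z(q)=\hat g_{\delta z}(\delta q)$, formula (5) becomes
$$S_\delta=\Psi_\delta\big(\delta F(\Lambda)\big),\qquad\Psi_\delta(p,z)=\hat g_z\big(p+h_\delta(p)\big),\qquad h_\delta(p)=\delta h(p/\delta).$$
The helicoid $\delta F(\Lambda)$ is invariant under vertical translation by $\pi\delta$. So $S_\delta$ is invariant under $\hat g_{\pi\delta}$.

As $\delta\to0$ we have $\eta=\beta\operatorname{arccosh}(R/\delta)\to0$. By (7), $h_\delta\to0$ uniformly on $\{|p|\le R\}$. By (6), the convergence is smooth on each annulus $0<R_1\le|p|\le R$. Indeed, on such an annulus $\delta\cosh s\le R$, and the derivatives of positive order of $s=\operatorname{arcsinh}(|p|/\delta)$ are bounded independently of $\delta$.

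The maps $\hat M^{-1}\circ\Psi_\delta$ commute with vertical translations. Hence they tend to the identity uniformly on $\{|p|\le R\}\times\mathbb R$, and smoothly away from the axis. The boundary of $\delta F(\Lambda)$ lies at radius $\sqrt{R^2-\delta^2}$, so $\partial S_\delta$ misses $\hat T$ for small $\delta$.

Away from the axis, $\delta F(\Lambda)$ consists locally of the graphs $z=\delta(\theta+n\pi)$, $n\in\mathbb Z$, where $p=|p|\,r(\theta)$. These converge smoothly to the horizontal foliation. Applying $\Psi_\delta$ proves the corollary. ∎

## Appendix. The weighted bounds of Breiner and Kleene

Theorem 7.2 of [BK] restates their theorem with $u$ in the form
$$u=u_0(s)+\tfrac1{4\pi}(b_x\cos\theta+b_y\sin\theta)\,\psi(s)\cosh s+v .$$
Here $\psi$ is a fixed cutoff, equal to $0$ for $|s|\le1$ and to $1$ for $|s|\ge2$. The function $u_0$ is the solution for the straight axis $A=0$ with $u_0(0)=u_0'(0)=0$. The numbers $b_x,b_y$, and the $C^{2,3/4}$ norm of $v$ with weight $\cosh^{3/4}s$, are $O(c\,\ell^{1/4})$. We check that our $u$ has this form. Each estimate below also holds for all $(s,\theta)$-derivatives.

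Section 3 applies also when $A=0$. In that case rotations about $e_3$ commute with $g_z$, so (8) depends only on $s$. It vanishes to second order at $s=0$, because $Y$ does. It solves the second-order ODE expressing minimality, which is nonsingular because $\nu$ is transverse to the graph. So it equals $u_0$.

Next differentiate (8) at $B=0$ in the direction $A$. The variation of $\varphi$ contributes a tangent vector, and the normal is $\nu_F=(\sinh s\;e_3-r')/\cosh s$. By (3) and (4), the derivative is
$$-\nu_F\cdot A\int_0^sy\,\big(e_3+\sinh y\;r'(\theta)\big)\,dy=f(\theta)\,s\sinh s+O(c\cosh s).$$
Here $f(\theta)=-Ar'(\theta)\cdot e_3$ is a combination of $\cos\theta$ and $\sin\theta$ with coefficients $O(c)$.

Since $u/\cosh s$ is tame, $u-u_0$ differs from this derivative by $O(cL\cdot\beta L\cosh s)$. That error is $O(c\cosh s)$, because $\beta L^2\le2\beta\ell\le2\varepsilon$.

Define $b_x,b_y$ by $b_x\cos\theta+b_y\sin\theta=4\pi Lf(\theta)$. They are $O(cL)=O(c\,\ell^{1/4})$. The remainder is
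$$v=f(\theta)\big(s\sinh s-L\psi(s)\cosh s\big)+O(c\cosh s)=O\big(c\,(1+L-|s|)\cosh s\big).$$
Since $\cosh s\le2\ell e^{-(L-|s|)}$, this is $O(c\,\ell^{1/4}\cosh^{3/4}s)$, as required.
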